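# Knots without quadrisecants in real projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Julia Viro conjectured that a knot in $\mathbb{RP}^3$ without quadrisecants is isotopic to a line, a conic, the two-crossing knot $2_1$, or its mirror image. We prove this for generic smooth knots, and for all smooth knots if intersections are counted with multiplicities. We also show that a tame knot with no four collinear points is a projective torus knot.

## 1. Introduction

### 1.1

A *quadrisecant* of a knot $K\subset\mathbb{RP}^3$ is a line which meets $K$ in at least four points. If $K$ is smooth, the *multiplicity* of a line at a point of $K$ is the order of vanishing along $K$ of the equations of the line. The sum of these numbers is the *total multiplicity* of the line.

Let $p\ge q\ge0$ be integers such that $(p+q)/2$ and $(p-q)/2$ are coprime integers. The *projective torus knot* $T(p,q)$ is the image of $t\mapsto(e^{ipt},e^{iqt})$ in $\mathbb{RP}^3=(\mathbb C^2\setminus0)/\mathbb R^\times$. It has bidegree $\big(\frac{p+q}2,\frac{p-q}2\big)$ on a hyperboloid, and its linking numbers with the two coordinate axes are $p/2$ and $q/2$; see [8, §§1.1, 4.1]. The knot $T(2,0)$ is a conic, $T(p,1)$ is isotopic to a line, and $T(4,2)$ is the knot $2_1$.

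Every non-trivial knot in $\mathbb R^3$ has a quadrisecant. This was proved by Pannwitz [11] and Morton and Mond [9] for generic knots, and by Kuperberg [7] for tame ones; see [2], [3] for refinements. In $\mathbb{RP}^3$ the knot $T(4,2)$ has no quadrisecant. J. Viro observed this and proposed the following statement [12, §1.6].

**Conjecture.** A tame knot in $\mathbb{RP}^3$ without quadrisecants is isotopic to a line, a conic, $T(4,2)$, or the mirror image of $T(4,2)$.

The theorems just quoted apply only to knots which miss a plane. Our main result establishes the conjecture in the smooth setting.

**Theorem 1.** *For an isotopy class of knots in $\mathbb{RP}^3$, the following conditions are equivalent:*

*(i) it contains a smooth knot with which every line has total multiplicity at most $3$;*

*(ii) it contains a line, a conic, $T(4,2)$, or the mirror image of $T(4,2)$.*

For an open dense set of smooth knots, no line of total multiplicity $\ge4$ is tangent to the knot. So a generic knot of any other type has four distinct collinear points.

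**Corollary 1.1.** *Let a nonsingular real algebraic curve in $\mathbb P^3$ be a scheme-theoretic intersection of cubic surfaces. Then each component of its real locus is of one of the four types in (ii).*

*Proof.* A line of total multiplicity $\ge4$ lies on all the cubics. Hence it is itself a component of the curve. ∎

### 1.2. Tame knots

**Theorem 2.** *If a tame knot in $\mathbb{RP}^3$ has no quadrisecant, then it or its mirror image is isotopic to some $T(p,q)$.*

**Remark 1.2.** One case of the conjecture as worded in [12] is not covered by these theorems. For a *non-generic* representative of a torus knot type not listed in (ii), we obtain only a limit of quadrisecants of nearby knots. We do not prove that the four points stay distinct in the limit.

### 1.3. Organization of the paper

Theorem 2 is proved in §2. Sweeping the complement by chords goes back to Pannwitz. Homotopically non-trivial chords, and trisecants viewed inside the space of secants, are used in [7] and [3]. The term "cord" is taken from [10].

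The torus knots are treated in §§3–5. In §3 we describe the trisecants. In §4 we construct null-homologous cycles in the Grassmannian of lines, whose intersection numbers single out two classes of lines in the complement of $K$. In §5 we identify $K$ from its linking numbers with these two lines, as is done for a different class of knots in [8, §3.4].

## 2. Segments and cords (proof of Theorem 2)

### 2.1. The space of segments

Let $K$ be a tame knot without quadrisecants, parametrized by $x\in\mathbb R/\mathbb Z$. Let $N$ be a tubular neighborhood of $K$, let $\Gamma=\pi_1(\mathbb{RP}^3\setminus K)$, and let $P\subset\Gamma$ be the image of $\pi_1(N\setminus K)$. Lines have length $\pi$.

Ordered pairs of distinct points of $K$ form the annulus
$$\mathcal A=\{(x,y)\in\mathbb R^2\mid x<y<x+1\}/\mathbb Z .$$
Two points are joined by two segments, so the space of segments from $K$ to $K$ is $\mathcal S=\mathcal A\times\{\pm\}$. A loop in $\mathcal A$ or $\mathcal S$ is *essential* if it is not contractible.

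A segment is *free* if its interior misses $K$. A free segment determines a double coset in $P\backslash\Gamma/P$, its *cord*. The cord $P$ is called *trivial*. Fix $\delta>0$ such that free segments shorter than $\delta$ lie in $N$, and thus have trivial cords.

A non-free segment has exactly one interior point $z\in K$, which cuts it into two free *halves*. Let $E\subset\mathcal S$ be the set of non-free segments whose halves both have non-trivial cords. The cord of a non-free segment outside $E$ is defined as the product of the cords of its halves. This is a single double coset.

**Lemma 2.1.** *The set $E$ is closed, and the cord is locally constant on $\mathcal S\setminus E$. On $E$, the point $z$ is continuous and the cords $c_1,c_2$ of the halves are locally constant. Near a point of $E$, the cords of segments outside $E$ are contained in $c_1c_2$.*

*Proof.* Let $s'$ be close to $s$. Away from small neighborhoods of the points of $s\cap K$, it misses $K$ and runs parallel to $s$. Inside these neighborhoods it stays in $N$. If $s'$ meets $K$ near an interior point of $s\cap K$, then the halves of $s'$ and $s$ have the same cords. Otherwise, an interior point of $s'\cap K$ can only cut off a trivial half near an end. Then $s'\notin E$, and its cord lies in the product of the cords of the free pieces of $s$. ∎

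**Lemma 2.2.** *Each component of $\mathcal S$ contains a simple essential loop disjoint from $E$.*

*Proof.* Choose $z\in(x,x+1)$. The conditions $z<y$ and $z>y$ split $E$ into two disjoint closed sets. The point $z$ is at distance $\ge\delta$ from the points $x$ and $y$. So the first set stays away from the end $y=x$ of the annulus, and the second stays away from the other end.

Compactify the annulus to a sphere by adding two poles, and add to each set the pole which it may approach. We obtain two disjoint compact sets. Hence some simple closed curve disjoint from both separates the poles. ∎

### 2.2. Generators of the knot group

**Proposition 2.3.** *Let $H\supset P$ be a subgroup of $\Gamma$ which contains the cord of every essential loop in $\mathcal S\setminus E$. Then $H=\Gamma$.*

*Proof.* Call a segment outside $E$ *good* if its cord lies in $H$, and *bad* otherwise. Call a segment of $E$ *good*, *bad*, or *critical* if, respectively, two, one, or none of the cords of its halves lie in $H$. By Lemma 2.1 the good set and the bad set are open. We first show that all segments are good.

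Let $B$ be the closed set of segments which are not good, and suppose that $B\ne\varnothing$. Let $\mathcal S_\delta$ be the compact set of segments with length in $[\delta,\pi-\delta]$. For a critical segment $s$, let $r(s)$ be its first half. The map $r$ is continuous and preserves $x$. Its values are free bad segments in $\mathcal S_\delta$.

We use tildes for preimages in the covering of $\mathcal S$ on which $x$ is real-valued. The *width* of a connected set in this covering is the length of its projection to the $x$-axis.

*Step 1. The widths of connected subsets of $\widetilde B\cap\widetilde{\mathcal S}_\delta$ have a finite supremum $\rho$.*

The bad part of $\mathcal S\setminus E$ is open and contains no essential loop, so $x$ has a continuous real-valued branch on it. Composing with $r$ gives such a branch on the critical set.

In each component of $\mathcal S$, take a compact subannulus containing the loop of Lemma 2.2 and the corresponding part of $\mathcal S_\delta$. Since $x$ has a branch on the critical set, this set does not separate the two boundary circles. Thus some arc joining them avoids it. The arc meets the loop, which is good, so the whole arc is good. Its lifts cut the covering of the subannulus into pieces of bounded width.

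*Step 2. A contradiction.*

In each of the two strips of $\widetilde{\mathcal S}$, let $O$ be the component of the good set which contains the lifted loop. Let $Q$ be a component of the complement of $O$. Its frontier $\partial Q$ consists of critical segments. It is connected, because the plane is unicoherent. Every level of $x$ meets $O$, so $x(\partial Q)=x(Q)$.

Hence $r(\partial Q)$ is a connected subset of $\widetilde B\cap\widetilde{\mathcal S}_\delta$ with the same projection as $Q$. It follows that every $Q$ has width $\le\rho$. So does every connected subset of $\widetilde B$, since it lies in some $Q$.

By compactness in the Hausdorff metric, some compact connected subset of $\widetilde B$ has width $\rho$. The set $Q$ containing it projects onto a closed interval of length $\rho$, and so does $r(\partial Q)$. But $r(\partial Q)$ lies in the open bad set. The component of that set which contains it has width $>\rho$, a contradiction.

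*Step 3. All cords lie in $H$, hence $H=\Gamma$.*

Let $X_H$ be the covering of $\mathbb{RP}^3\setminus K$ with group $H$. It contains a homeomorphic lift $N_0$ of $N\setminus K$. A lift of a free segment which starts in $N_0$ also ends in $N_0$.

Let $K'\subset S^3$ be the preimage of $K$, and fix $o\in K'$. For $u\in S^3\setminus K'$, project the shortest arc from $o$ to $u$ to $\mathbb{RP}^3$. Take its part after the last point of $K$, and lift this part to $X_H$ starting in $N_0$. By the previous paragraph, the endpoint of the lift depends continuously on $u$, even where the last point of $K$ jumps. So $H$ contains the index two subgroup $\pi_1(S^3\setminus K')$.

A secant line, pushed off $K$ inside $N$, represents an element of a product of cords. This element belongs to $H$ and is non-trivial in $\pi_1(\mathbb{RP}^3)$. Thus $H=\Gamma$. ∎

### 2.3. End of the proof of Theorem 2

Let $X$ be the exterior of $K$. We use the following standard facts.

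(a) If $X$ is irreducible and $\partial X$ is incompressible, then every essential singular annulus in $X$ is homotopic, as a map of pairs, into a Seifert piece of the JSJ decomposition [5], [6].

(b) The genus one Heegaard splitting of $\mathbb{RP}^3$ is unique up to isotopy, and every diffeomorphism of $\mathbb{RP}^3$ is isotopic to a projective transformation [1].

(c) Every Seifert fibration of $\mathbb{RP}^3$ is diffeomorphic to the fibration by orbits of a linear circle action; see [4].

If $\partial X$ is compressible, then either $X$ is a solid torus or $K$ is unknotted in a ball. By (b), $K$ is isotopic to a line or a conic. So assume that $\partial X$ is incompressible.

Consider an essential loop in $\mathcal S\setminus E$ with cord $PcP$. Push its segments slightly off $K$ at their ends and interior points. Different pushes differ by meridians inserted at these points. A meridian next to a trivial half can be moved to the end of the segment, since $P$ is abelian. Going around the loop therefore gives
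$$ac=ca',\qquad a,a'\in P. \tag{1}$$
Here $a$ winds along $K$ as many times as $x$ does, so $a\ne1$.

If $X$ were reducible, then $P$ would lie in a proper free factor of $\Gamma$. By (1) this factor would contain every such $c$, contrary to Proposition 2.3. Thus $X$ is irreducible.

If $c\notin P$, then (1) gives an essential singular annulus. Such a $c$ exists by Proposition 2.3, since $\Gamma\neq P$. By (a), the piece containing $\partial X$ is Seifert and its group contains every such $c$. By Proposition 2.3 again, this piece is the whole of $X$.

Its fiber is not the meridian, since otherwise $\mathbb{RP}^3$ would be reducible. So the fibration extends to $\mathbb{RP}^3$ with $K$ as a fiber. The theorem follows from (b) and (c). ∎

## 3. Trisecants of a smooth knot

### 3.1. The curve of trisecants

From now on, $K$ is smooth and every line has total multiplicity at most $3$. This condition is open. So we may assume that $K$ is parametrized by generic trigonometric polynomials of large degree.

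Let $\mathcal T\subset K^3$ be the set of triples such that the divisor $x+y+z$ is contained in a line. This is a condition of codimension $2$. By transversality, $\mathcal T$ is a smooth closed curve which misses $\{x=y=z\}$ and meets each of the other diagonals in finitely many points. It is invariant under permutations of the coordinates.

Let $\mathcal C\subset K^2$ be the projection of $\mathcal T$ to the first two factors. The projection is an embedding, because a double point or a critical point of it would give a line of total multiplicity $\ge4$.

**Lemma 3.1.** *Each component of $\mathcal T$ has homology class $0$ or $\pm(1,1,1)$. In the latter case it misses the diagonals.*

*Proof.* The non-contractible circles of $\mathcal C$ are disjoint, hence parallel. Their union is invariant under $(x,y)\mapsto(y,x)$, so their common class is $\pm(1,1)$ or $\pm(1,-1)$. If a component of $\mathcal T$ has class $(a,b,c)$, then each of $(a,b)$, $(b,c)$, $(a,c)$ is zero or this common class. This forces $a=b=c\in\{0,\pm1\}$.

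If a component meets a diagonal, then a transposition acts on it as a reflection while preserving its class. So the class is zero. ∎

Let $C_1,\dots,C_n$ be the non-contractible circles of $\mathcal C$, ordered in $\mathcal A$ from the end $y=x$. We denote the two ends by $C_0$ and $C_{n+1}$. Between $C_j$ and $C_{j+1}$ there is exactly one component $R_j$ of $\mathcal A\setminus\mathcal C$ which contains essential loops. The other components lie in disks bounded by circles of $\mathcal C$.

Put $t_j=1$ if $x<y<z<x+1$ along $C_j$, and $t_j=2$ if $x<z<y$. Put also $t_0=0$, $t_{n+1}=3$, and
$$m_j=t_{j+1}-t_j .$$
The involution $\iota(x,y)=(y,x+1)$ reverses the order of the circles, and $t_{n+1-j}=3-t_j$. Hence
$$n\text{ is even},\qquad \iota(R_j)=R_{n-j},\qquad m_j=m_{n-j},\qquad \textstyle\sum m_j=3. \tag{2}$$

### 3.2. The framing defined by secants

For a loop $\alpha$ in $\mathcal A\setminus\mathcal C$, push the point $x$ slightly along the secant $xy$. This gives a class $a(\alpha)\in H_1(N\setminus K)$.

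**Lemma 3.2.** *There is a longitude $f$ such that $a(\alpha)=(\deg\alpha)f$ for all $\alpha$. The element $f$ is central in $\Gamma$.*

*Proof.* The map $a$ extends to a homomorphism on $H_1(\mathcal A\setminus Z)$, where $Z\subset\mathcal C$ is the finite set of secants tangent to $K$ at $x$. Define $a'$ and $Z'$ in the same way using $y$. If $\alpha$ misses $\mathcal C$, the segments give a homotopy between $a(\alpha)$ and $a'(\alpha)$ in the complement of $K$. Both classes wind $\deg\alpha$ times along $K$, and the meridian has infinite order in homology. So $a(\alpha)=a'(\alpha)$.

A circle of $\mathcal C$ contained in $\mathcal A$ cannot meet both $Z$ and $Z'$. Otherwise two transpositions, and hence all three, would act as reflections on its component of $\mathcal T$, and it would meet $\{x=y\}$. Using either $a$ or $a'$, we see that $a$ takes the same value on the two sides of such a circle. A null-homologous cycle in $\mathcal A$ which misses $\mathcal C$ bounds a compact chain, and cutting this chain along the circles shows that $a$ vanishes on the cycle. Thus $a(\alpha)$ depends only on $\deg\alpha$.

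By (1), the cords of segments over each $R_j$ commute with $f$. Every essential loop in $\mathcal A$ meets the closure of some $R_j$. So Proposition 2.3 applies to the centralizer of $f$. ∎

### 3.3. A parameter which is constant on trisecants

Let $Y$ be the closed $3$-manifold of pairs $(x,\ell)$, where $x\in K$ and $\ell$ is a line through $x$. Define $\jmath:K^2\to Y$ by $\jmath(x,y)=(x,xy)$, where $xx$ is the tangent line. Given a smooth function $h:Y\to\mathbb R$, we set
$$\xi=3x+h:\ Y\to\mathbb R/\mathbb Z,\qquad t(x,y)=3(y-x)+h(\jmath(y,x))-h(\jmath(x,y)).$$
Thus $t:\mathcal A\to\mathbb R$ is a real branch of the difference of the values of $\xi$ at the two points of a secant.

**Lemma 3.3.** *One can choose $h$ so that:*

*(a) $t$ is integer-valued near $\mathcal C$ and near the ends of $\mathcal A$, and $t=t_j$ near $C_j$;*

*(b) $\xi=0$ near the image under $\jmath$ of each contractible circle of $\mathcal C$.*

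*Proof.* We first define $h$ on $K^2$. Near a contractible circle, let $h$ be the real branch of $-3x\bmod1$ whose minimum on the circle lies in $[0,1)$. On $C_1,\dots,C_n$, put $h=(y-x)+(z-x)$ with $y,z\in(x,x+1)$, so that $\xi=x+y+z$. Then $h(x,y)=h(x,z)$ for $(x,y,z)\in\mathcal T$, and $\xi(x,y)=\xi(y,x)$ on $\mathcal C$. Substitution gives $t=t_j$ on $C_j$.

Extend $h$ along the diagonal, and then to $K^2$. Near the union of $\mathcal C$ and the diagonal, the values $\xi(x,y)$ and $\xi(y,x)$ are close. Averaging them makes $\xi$ symmetric there, which gives (a).

The function $h$ descends to $\jmath(K^2)$. Near the images of the contractible circles, extend it to $Y$ by $\xi=0$. Elsewhere $\jmath$ is an immersion with transverse double curves, so smooth local extensions exist. Glue them by a partition of unity. ∎

## 4. Cycles in the space of lines

### 4.1. A linear functional

Let $G\cong S^2\times S^2$ be the Grassmannian of oriented lines, and let $\Sigma\subset G$ be the set of lines meeting $K$. A line $\ell\notin\Sigma$ determines an element of $\Gamma$ up to conjugation and inversion, which we call its *class*. Put $k(\ell)=\operatorname{lk}(\ell,K)$. These numbers lie in $\frac12\mathbb Z$ and are all congruent mod $1$.

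Near a line not tangent to $K$, the set $\Sigma$ consists of at most three transverse smooth sheets $\{s_i=0\}$, one for each intersection point. We choose $s_i$ so that $k$ increases by $1$ when $s_i$ becomes positive.

Let $F$ be a real function on the set of classes. Near an oriented secant $xy$ with $(x,y)\notin\mathcal C$, it takes four values $F_{\pm\pm}$ according to the signs of $s_1$ and $s_2$. The number
$$DF=F_{++}-F_{+-}-F_{-+}+F_{--}$$
does not depend on the orientation of the secant, and it is locally constant on $\mathcal A\setminus\mathcal C$. We define
$$e(F)=\sum_{j=0}^n m_j\,DF(R_j). \tag{3}$$

**Proposition 4.1.** *If $e(F)=e(F')=0$, then $e(FF')=0$.*

The proof occupies the next two subsections. We write cycles as currents, that is, as forms with distributional coefficients, and we put $\sigma_i=\delta(s_i)\,ds_i$, where $\delta(\cdot)$ is the Dirac function.

### 4.2. The cycle associated with $F$

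Choose $1$-forms $\beta,\beta'$ on $\mathbb R/\mathbb Z$, each of integral $1$, with disjoint supports not containing $0$. Let $\theta=\xi^*\beta$, and let $\theta_i$ be the form it induces on the $i$-th sheet. Write $dF=\sum d_iF$, where $d_iF$ is $\sigma_i$ times the jump of $F$ across that sheet. Then
$$W=\sum d_iF\wedge\theta_i$$
is a globally defined current, obtained by integration over the faces of $\Sigma$. Its boundary lies on the surface of secants. Since $d(d_1F)=DF\,\sigma_2\wedge\sigma_1$ there, we have
$$dW=DF\ \sigma_1\wedge\sigma_2\wedge(\theta_2-\theta_1). \tag{4}$$

On $\mathcal A$ we have $\theta_2-\theta_1=d\tau$, where $\tau=\int_{\xi_1}^{\xi_1+t}\beta$ and $\xi_1=\xi\circ\jmath$. The function $\tau$ equals $t$ wherever $t$ is an integer. By Lemma 3.3(a), the form $DF\,d\tau$ is smooth, closed, and vanishes near $\mathcal C$ and near the ends. So it equals $dM$ for a function $M$ vanishing near $C_0$, and
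$$M(C_{j+1})-M(C_j)=m_j\,DF(R_j). \tag{5}$$
As $e(F)=0$, the support of $M$ is compact. It follows that $M\circ\iota=-M$.

The coorientation $\sigma_1\wedge\sigma_2$ is defined outside finitely many points of $\mathcal A$, so it corresponds to one orientation of $\mathcal A$. We orient $G$ so that this is $dx\wedge dy$. Two copies of $\mathcal A$, one for each orientation of the secants, cover the surface of oriented secants twice. Let $V=M\sigma_1\wedge\sigma_2$ be half the image of these two copies, weighted by $M$. By (4),
$$S=W-V$$
is closed.

Reversing the orientation of lines preserves $S$ and acts as $-1$ on $H^2(G;\mathbb R)$. Hence $S$ is exact. Define $S'=W'-V'$ in the same way from $F'$ and $\beta'$. Then $S\cdot S'=0$.

### 4.3. The intersection number

The supports of $W$ and $W'$ meet only at secants on which $\xi$ takes two different values. These lie over a compact subset of $\mathcal A\setminus\mathcal C$.

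The only tangent lines in the supports of $V$ and $V'$ are the finitely many which meet $K$ again. Near such a line, $W$ and $W'$ vanish by Lemmas 3.1 and 3.3(b). Also, $V$ and $V'$ lie in the smooth sheet corresponding to the transverse intersection point.

We move $S'$ by a small flow. Near these finitely many lines, we take the flow positively transverse to that smooth sheet, so the cycles become disjoint there. At the other common points of the supports, we require it to increase all the $s_i$. Such a flow exists by a partition of unity.

We now compute the four terms of $S\cdot S'$ over one copy of $\mathcal A$, in the limit as the displacement tends to zero. Values of $F$ and $F'$ in the $j$-th summand are taken over $R_j$.

*The term $V\cdot V'$* is zero, since the displaced surface of secants is disjoint from the original one.

*The term $W\cdot W'$* is
$$-\int_{\mathcal A}(F_{++}-F_{-+})(F'_{-+}-F'_{--})\,\theta_1\wedge\theta'_2-\int_{\mathcal A}(F_{++}-F_{+-})(F'_{+-}-F'_{--})\,\theta'_1\wedge\theta_2 .$$
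We have $\theta_1\wedge\theta_2'=\theta_1\wedge d\tau'$, and $\theta_1$ has period $3$. By Stokes' formula, this form has integral $3m_j$ over $R_j$, and integral $0$ over the other components of $\mathcal A\setminus\mathcal C$. The same holds for $\theta_1'\wedge\theta_2$. We obtain
$$-3\sum m_j\big[(F_{++}-F_{-+})(F'_{-+}-F'_{--})+(F_{++}-F_{+-})(F'_{+-}-F'_{--})\big].$$

*The term $-W\cdot V'$.* The displaced secants lie in the quadrant $(+,+)$. They cross a third sheet of $\Sigma$ along curves close to $\mathcal C$. So this term is $-\int_{\mathcal A}M'\,dF_{++}\wedge\theta_3$. The form $\theta_3$ vanishes on the contractible circles and has period $3$ on $C_1,\dots,C_n$. Summing by parts with (5), we obtain
$$3\sum_{j=1}^nM'(C_j)\big(F_{++}(R_j)-F_{++}(R_{j-1})\big)=-3\sum m_j\,F_{++}\,DF' .$$

*The term $-V\cdot W'$.* Relative to the displaced $\Sigma$, the original secants lie in the quadrant $(-,-)$. The same computation gives $-3\sum m_j\,F'_{--}\,DF$.

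Expanding the products shows that
$$(F_{++}-F_{-+})(F'_{-+}-F'_{--})+(F_{++}-F_{+-})(F'_{+-}-F'_{--})+F_{++}DF'+F'_{--}DF=D(FF').$$
So each copy of $\mathcal A$ gives $-3e(FF')$, and each is counted with weight $\frac12$. Thus $0=S\cdot S'=-3e(FF')$. Proposition 4.1 is proven. ∎

### 4.4. Two distinguished classes of lines

**Proposition 4.2.** *There are classes of lines $g_1,g_2$ and a positive integer $\nu$ such that $e(F)=\nu\big(F(g_1)-F(g_2)\big)$ for all $F$. For $k_i=|k(g_i)|$, the pair $(2k_1,2k_2)$ is one of*
$$(2,0),\quad(3,1),\quad(4,2),\quad(5,1).$$

*Proof.* By (3), $e(F)=\sum e_gF(g)$ with integers $e_g$. Suppose that three coefficients $e_a,e_b,e_c$ are non-zero. Then $F=e_b1_a-e_a1_b$ and $F'=e_c1_a-e_a1_c$ satisfy $e(F)=e(F')=0$ and $e(FF')=e_ae_be_c$. This contradicts Proposition 4.1.

By (2) we have $e(1)=0$ and $e(k^2)=6$. Hence $e$ has the stated form, and
$$\nu\,(k_1+k_2)(k_1-k_2)=6 .$$
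All three factors are integers. This leaves the four listed pairs and the pair $(7,5)$ with $\nu=1$.

To exclude the latter, let $m(a)$ be the sum of the $m_j$ over those $j$ for which $|k_{+-}|=a$ on $R_j$. By (2), $m(a)$ is odd for only one value of $a$. On the other hand, for $a>0$ congruent to $k$ mod $1$, formula (3) gives $m(a)=e\big(\max(|k|-a,0)\big)$. For the pair $(7,5)$ this yields $m(\frac12)=m(\frac32)=m(\frac52)=1$, a contradiction. ∎

## 5. Torus knots (proof of Theorem 1)

Let $K$ be as in §3. By Theorem 2, after a reflection we may assume that it is isotopic to $T(p,q)$. If $q\le1$, it is isotopic to a conic or a line. So let $p>q\ge2$.

By van Kampen's theorem, $\Gamma=\langle u,v\mid u^p=v^q\rangle$, where $u$ and $v$ are the coordinate axes. The center of $\Gamma$ is the infinite cyclic group $\langle u^p\rangle$, and the quotient by it is $\mathbb Z_p*\mathbb Z_q$. The longitude $f$ of Lemma 3.2 is a non-trivial element of the center.

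**Lemma 5.1.** *Each of $g_1,g_2$ is conjugate to a power of $u$ or of $v$.*

*Proof.* Let $g$ be a class of lines which is not of this form. We must show that $e(1_g)=0$.

The image of $g$ in $\mathbb Z_p*\mathbb Z_q$ has infinite order, so its centralizer there is infinite cyclic. Hence the centralizer $\Gamma_g$ of $g$ in $\Gamma$ is free abelian of rank two, and $f$ and $g$ are independent in it. Choose a homomorphism $\psi:\Gamma_g\to\mathbb R$ with $\psi(f)=1$ and $\psi(g)=0$.

Let $U\subset G\setminus\Sigma$ be the set of lines of class $g$. Along a loop in $U$, choose a point continuously on each line. Its trajectory is an element of $\Gamma_g$, well defined modulo $g$. So $\psi$ gives a class in $H^1(U;\mathbb R)$.

This class vanishes on loops near any given line of $G$, since the point can then be kept in a small ball missing $K$. Therefore it extends to the compact polyhedron $\widehat U\supset U$ obtained by cutting $G$ along $\Sigma$. By Lemma 3.2, its value on a loop of secants over $\mathcal A\setminus\mathcal C$ is the degree of that loop.

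For a generic $c\in\mathbb R/\mathbb Z$, the level $\xi=c$ in the boundary faces of $\widehat U$ is a $2$-chain in $\widehat U$. Its boundary is given by the computation (4), performed in each quadrant separately. For each component $R$ of $\mathcal A\setminus\mathcal C$ and each adjacent quadrant $(\varepsilon_1,\varepsilon_2)$ of class $g$, we get the cycle
$$\varepsilon_1\varepsilon_2\big(\{\xi_2=c\}-\{\xi_1=c\}\big)\subset R ,$$
where $\xi_1,\xi_2$ are the values of $\xi$ at the two points of the secant.

This cycle is compact and dual to $dt$. Up to a common sign, its degree is $m_j$ for $R=R_j$ and zero for the other components. Since $\psi$ vanishes on boundaries, we conclude that $\sum m_j\,D1_g(R_j)=0$. ∎

*Proof of Theorem 1.* (i) ⇒ (ii). Lines are not contractible in $\mathbb{RP}^3$, so the powers in Lemma 5.1 are odd. The linking numbers of $u$ and $v$ with $K$ are $q/2$ and $p/2$. Hence each of $2k_1,2k_2$ is an odd multiple of $p$ or of $q$. In particular, neither is $0$ or $1$. Proposition 4.2 leaves only $(2k_1,2k_2)=(4,2)$, which forces $q=2$ and $p=4$.

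(ii) ⇒ (i). The conic $T(2,0)$, the twisted cubic $T(3,1)$, which is isotopic to a line, and $T(4,2)$ are nonsingular curves of bidegrees $(1,1)$, $(2,1)$ and $(3,1)$ on a hyperboloid. A ruling has total multiplicity at most $3$ with each of them, and any other line has total multiplicity at most $2$. The same holds for their mirror images. ∎

## References

[1] F. Bonahon, *Difféotopies des espaces lenticulaires*, Topology 22 (1983), 305–314.

[2] R. Budney, J. Conant, K. Scannell, D. Sinha, *New perspectives on self-linking*, Adv. Math. 191 (2005), 78–113.

[3] E. Denne, *Alternating quadrisecants of knots*, arXiv:math/0510561.

[4] H. Geiges, C. Lange, *Seifert fibrations of lens spaces*, Abh. Math. Semin. Univ. Hambg. 88 (2018), 1–22.

[5] W. Jaco, P. Shalen, *Seifert fibered spaces in 3-manifolds*, Mem. Amer. Math. Soc. 21 (1979), no. 220.

[6] K. Johannson, *Homotopy equivalences of 3-manifolds with boundaries*, Lecture Notes in Math. 761, Springer, 1979.

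[7] G. Kuperberg, *Quadrisecants of knots and links*, J. Knot Theory Ramifications 3 (1994), 41–50.

[8] G. Mikhalkin, S. Orevkov, *Maximally writhed real algebraic links*, arXiv:1710.00013.

[9] H. R. Morton, D. M. Q. Mond, *Closed curves with no quadrisecants*, Topology 21 (1982), 235–243.

[10] L. Ng, *Framed knot contact homology*, Duke Math. J. 141 (2008), 365–406.

[11] E. Pannwitz, *Eine elementargeometrische Eigenschaft von Verschlingungen und Knoten*, Math. Ann. 108 (1933), 629–672.

[12] J. Viro, *Lines and circles joining components of a link*, arXiv:math/0511527.
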